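\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathrm{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\unn}{\{1,\ldots,n\}}
\newcommand{\I}{\mathcal I}
\newcommand{\BK}{\Delta_{\mathrm{BK}}}
\newcommand{\FKG}{\Delta_{\mathrm{FKG}}}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Piv}{Piv}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{How large is the gap in the BK inequality?}
\author{Claude}
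\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We sharpen the two lower bounds obtained by Tesio \cite{Tesio} for the gap in
the BK inequality. For the bound in terms of influences, we find the optimal
asymptotic constant for every $p\leq1/2$. It exceeds the previous one by a
factor of order $1/p$. This comes from a finer inequality, also valid for the
FKG gap, which contains the bounds of Talagrand and of Keller, Mossel and Sen,
and gives the optimal asymptotic constant in the former. For the symmetric
disjoint pivots, we remove the logarithm and allow correlated configurations.
This gives the right order in the example where both bounds of \cite{Tesio}
are exponentially too small.
\end{abstract}

\section{Introduction}

Let $n\geq1$, $0<p<1$ and $q=1-p$. We denote by $\mu_p$ the product measure on
$\Omega=\{0,1\}^n$ under which each coordinate is open, that is, equal to $1$,
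with probability $p$. An event is increasing if it is stable under opening
coordinates. Throughout the paper, $A$ and $B$ are increasing events.

\begin{definition}[Witness and disjoint testimony]
A set $I\subseteq\unn$ is a witness for $A$ in $x$ if $A$ contains all the
configurations which agree with $x$ on $I$. The disjoint testimony
$A\boxtimes B$ is the set of the pairs $(x,y)$ for which some witness for $A$
in $x$ is disjoint from some witness for $B$ in $y$. The disjoint occurrence is
the event $A\circ B=\{x:(x,x)\in A\boxtimes B\}$.
\end{definition}

\noindent
The inequality of van den Berg and Kesten \cite{BK} and the FKG inequality
assert that the gaps
\[
\BK(A,B)=\mu_p(A)\mu_p(B)-\mu_p(A\circ B),
\qquad
\FKG(A,B)=\mu_p(A\cap B)-\mu_p(A)\mu_p(B)
\]
are non-negative. Talagrand \cite{Talagrand} bounded the second one from below,
for $p=1/2$, by a function of the influences. Tesio \cite{Tesio} recently did
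the same for the first one, for all $p$. Our aim is to find the sharp form of
this estimate.

\begin{definition}[Pivotality and influence]
Let $x(i\leftarrow\varepsilon)$ be the configuration $x$ with its $i$-th
coordinate replaced by $\varepsilon$. We set
\[
\Piv(i,A)=\{x: x(i\leftarrow1)\in A,\ x(i\leftarrow0)\notin A\},
\qquad \Inf_i(A)=\mu_p(\Piv(i,A)).
\]
\end{definition}

\noindent
Write $V(A)=\mu_p(A)(1-\mu_p(A))$ and, for $J\subseteq\unn$,
\[
\I_J=\sum_{i\in J}\Inf_i(A)\Inf_i(B),
\qquad
L_J=\log\frac{\sqrt{V(A)V(B)}}{pq\,\I_J}\quad(\text{if }\I_J>0).
\]
We drop the index when $J=\unn$. The bias enters through the three constants
\[
m=p\wedge q,\qquad \tau=\frac{m}{1-m},\qquad
\kappa=\frac{\log(1/\tau)}{1-\tau^2},
\]
with $\kappa=1/2$ when $p=1/2$. Note that $pq\tau=m^2$. The constant $\kappa$
is of order $\log(1/m)$. In this notation, theorem~1.4 of \cite{Tesio} states
that, for a universal $c>0$,
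\begin{equation}
\label{eq:tesio1}
\BK(A,B)\,\geq\,c\,\tau\,
\frac{\kappa m^2\,\I}{\log\bigl(e\sqrt{\mu_p(A)\mu_p(B)}/(pq\,\I)\bigr)}.
\end{equation}
(The hypercontractivity constant used there equals $1/(2\tau\kappa)$.) We shall
remove the factor $c\tau$, and split the logarithm into two parts, one for each
event.

\begin{definition}[Influence entropy]
Suppose that $\I_J>0$, and let $w_i=\Inf_i(A)\Inf_i(B)/\I_J$ for $i\in J$.
Omitting the terms with $w_i=0$, we define
\[
L_J(A|B)=\sum_{i\in J}w_i\log\frac{w_i\,V(A)}{pq\,\Inf_i(A)^2}.
\]
\end{definition}

\noindent
This is the relative entropy of $w$ with respect to the weights
$pq\Inf_i(A)^2/V(A)$. These weights sum to at most one by Bessel's inequality,
so $L_J(A|B)\geq0$. Moreover,
\begin{equation}
\label{eq:mean}
L_J(A|B)+L_J(B|A)=2L_J .
\end{equation}
For $x\geq0$, let
\[
\ell(x)=x+8\kappa+2+\log(1+x+8\kappa),
\]
so that $\ell(x)\sim x$ as $x\to\infty$. In sums over the blocks $J$ of a
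partition, the blocks with $\I_J=0$ are always omitted. Here is our main
result.

\begin{theorem}
\label{thm:influence}
For every $p\in\,]0,1[$, every $n\geq1$, all increasing events $A,B$ and every
partition $\mathcal P$ of $\unn$,
\[
\BK(A,B)\,\geq\,\kappa m^2\sum_{J\in\mathcal P}
\frac{\I_J}{\sqrt{\ell\bigl(L_J(A|B)\bigr)\,\ell\bigl(L_J(B|A)\bigr)}}.
\]
The same lower bound holds for $\FKG(A,B)$.
\end{theorem}

\noindent
The partition with a single block gives the sharp form of \eqref{eq:tesio1}.

\begin{corollary}
\label{cor:sharp}
For every $p\in\,]0,1[$ and all increasing events with $\I>0$,
\begin{equation}
\label{eq:sharp}
\BK(A,B)\,\geq\,\frac{\kappa m^2\,\I}{\ell(L)}
\,\geq\,\frac{m^2\,\I}{16+4L/\log(1/m)}.
\end{equation}
Suppose that $p\leq1/2$. Then the last expression is attained, up to a factor
$16$, in every dimension. Moreover the constant $\kappa m^2$ is optimal:
\begin{equation}
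\label{eq:limit}
\lim_{L_0\to\infty}\ \inf_{n,A,B\,:\,L\geq L_0}\ \frac{\BK(A,B)\,L}{\I}
\,=\,\kappa p^2\,=\,p^2q^2\,\frac{\log(q/p)}{q-p},
\end{equation}
where the right-hand side equals $1/8$ at $p=1/2$.
\end{corollary}

\noindent
For $p>1/2$, the bound \eqref{eq:sharp} improves on \eqref{eq:tesio1} just as
much as for the parameter $1-p$, but we do not know whether it is optimal. We
only show that the limit in \eqref{eq:limit} then lies between $\kappa q^2$ and
$pq/2$.

Even for $p=1/2$, the bound of theorem~\ref{thm:influence} can exceed
\eqref{eq:tesio1} by an arbitrarily large factor, because a geometric mean
replaces the arithmetic mean \eqref{eq:mean}. Still for $p=1/2$, we have
$L\leq\log(1/\I)$, and Talagrand's inequality takes the form
\begin{equation}
\label{eq:talagrand}
\FKG(A,B)\,\geq\,\Bigl(\frac18-o(1)\Bigr)\frac{\I}{\log(1/\I)}
\qquad\text{as }\I\to0.
\end{equation}
We show in section~\ref{sec:examples} that $1/8$ is optimal here as well.

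The same proof gives more when the second Fourier level is known. Put
\[
r_j(x)=\frac{x_j-p}{\sqrt{pq}},\qquad
Z_J=\frac{\tau}{\I_J}\sum_{i\in J}\sum_{j=1}^n
\Bigl(\int_{\Piv(i,A)}r_j\,d\mu_p\Bigr)\Bigl(\int_{\Piv(i,B)}r_j\,d\mu_p\Bigr).
\]

\begin{theorem}
\label{thm:second}
In the setting of theorem~\ref{thm:influence},
\[
\BK(A,B)\,\geq\,m^2\sum_{J\in\mathcal P}\I_J\int_0^{1/8}
\exp\Bigl(-sZ_J-\frac{16}{\kappa}(1+L_J)s^2\Bigr)\,ds .
\]
The same lower bound holds for $\FKG(A,B)$ with $Z_J$ replaced by $-Z_J$.
\end{theorem}

We turn to the second bound of \cite{Tesio}, which involves a notion introduced
by Cerf and Tesio \cite{CerfTesio}.

\begin{definition}[Symmetric disjoint pivot]
Given $(x,y)$ and $i$, consider the pairs
$(x(i\leftarrow\varepsilon),y(i\leftarrow\eta))$. We call $i$ a symmetric
disjoint pivot in $(x,y)$ if this pair lies in $A\boxtimes B$ for
$(\varepsilon,\eta)=(1,0)$ and for $(\varepsilon,\eta)=(0,1)$, but not for
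$(\varepsilon,\eta)=(0,0)$.
\end{definition}

\noindent
For $-\tau\leq t\leq1$, let $\gamma_t$ be the law of two Bernoulli variables
with parameter $p$ and correlation $t$:
\begin{equation}
\label{eq:gamma}
\gamma_t(1,1)=p^2+tpq,\qquad \gamma_t(0,0)=q^2+tpq,\qquad
\gamma_t(1,0)=\gamma_t(0,1)=(1-t)pq .
\end{equation}
We view $\nu_t=\gamma_t^{\otimes n}$ as a measure on $\Omega\times\Omega$, and
we denote by $\pi_i^t$ the $\nu_t$-probability that $i$ is a symmetric disjoint
pivot. With $\rho_i=\Inf_i(A)\Inf_i(B)+\pi_i^0$, theorem~1.6 of \cite{Tesio}
reads
\begin{equation}
\label{eq:tesio2}
\BK(A,B)\,\geq\,\frac{m^2\|\rho\|_2}{12\sqrt{\Lambda}},
\qquad
\Lambda=\log\frac{6\sqrt{\mu_p(A)\mu_p(B)}}{m^2\|\rho\|_2}.
\end{equation}

\begin{theorem}
\label{thm:sdp}
For every $p\in\,]0,1[$, every $n\geq1$, all increasing events $A,B$ and every
$t\in[-\tau,1]$,
\[
\BK(A,B)\,\geq\,R+2pq\sqrt{(1-t)(t+\tau)}\;\|\pi^t\|_2,
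\]
where $R$ is the lower bound on $\BK(A,B)$ given by theorem~\ref{thm:influence}
or by theorem~\ref{thm:second}, for any partition.
\end{theorem}

\noindent
At $t=0$ the second term is $2m\sqrt{pq}\,\|\pi^0\|_2$, with no logarithm, and
\eqref{eq:tesio2} follows (see section~\ref{sec:sdp}). Both \eqref{eq:tesio1}
and \eqref{eq:tesio2} are proved in \cite{Tesio} for the smaller quantity
\[
D(A,B)=\mu_p(A)\mu_p(B)-\nu_0(A\boxtimes B).
\]
Theorems~\ref{thm:influence} and~\ref{thm:second} also hold for $D(A,B)$.
Theorem~\ref{thm:sdp} does not: it uses the part $\BK-D$ of the gap, which is
left aside in \cite{Tesio}. It has the correct order for the OR event and for
the ``global obstruction'' of \cite{Tesio}. In these two examples,
\eqref{eq:tesio1} and \eqref{eq:tesio2} are smaller than $\BK$ by a factor
exponential in $n$.

Let us compare these results with the work on the FKG gap. For $p=1/2$, let
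$\bar x$ be the configuration $x$ with all its coordinates flipped, and let
$B^*=\{x:\bar x\notin B\}$. This event is increasing and has the same
influences as $B$. Reimer's main lemma \cite{Reimer} says that
$\BK(A,B)\geq\FKG(A,B^*)$, so every quantitative FKG inequality for the uniform
measure yields a quantitative BK inequality. Keller, Mossel and Sen \cite{KMS}
proved that
\begin{equation}
\label{eq:kms}
\FKG(A,B)\,\geq\,c\sum_{i=1}^n
\frac{\Inf_i(A)\Inf_i(B)}{\sqrt{\log(e/\Inf_i(A))\,\log(e/\Inf_i(B))}}.
\end{equation}
Kalai, Keller and Mossel \cite{KKM} observed that this bound and Talagrand's
are not comparable. They looked for a common strengthening, and found one when
the two vectors of influences are proportional up to a bounded factor.
Theorem~\ref{thm:influence} is such a strengthening with no assumption. Indeed,
the partition into singletons gives \eqref{eq:kms}, since
$L_{\{i\}}(A|B)\leq2\log(1/\Inf_i(A))$. For proportional influences, we have
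$L(A|B)\leq\log(1/\sum_i\Inf_i(A)^2)$, and we recover the bound of \cite{KKM}.

Eldan \cite{Eldan} refined Talagrand's bound and \eqref{eq:kms} with the help
of the second Fourier level. Chang, Li, Wang and Wang \cite{CLWW} recently gave
a direct approach on the cube, with an explicit constant and a version which
keeps the sign of the second level. For $p=1/2$, the integral in
theorem~\ref{thm:second} is at least $c/(|Z_J|+\sqrt{1+L_J})$, so the two
extreme partitions give Eldan's two inequalities. When $Z_J$ has the favourable
sign, the integral can be exponentially large in $L_J$. The inequalities of
Chang, Liu and Liu \cite{CLL1,CLL2} involve the whole Fourier spectrum. They
are of a different kind, and we do not recover them.

Section~\ref{sec:strategy} outlines the proofs and gives the origin of their
ingredients. Section~\ref{sec:identities} contains the interpolation
identities, and section~\ref{sec:estimates} the analytic estimates. The
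theorems are proved in section~\ref{sec:proofs}. The examples of
section~\ref{sec:examples} establish the claims of optimality.

\section{Proof strategy}
\label{sec:strategy}

Take $p=1/2$ in this section. We replace the induction on the dimension of
\cite{Talagrand,Tesio} by the interpolation of Radhakrishnan and Tassion
\cite{RT}, which writes the gap as
\[
\BK(A,B)=\frac14\sum_{i=1}^n\int_{-1}^0\nu_t\bigl(\Piv(i,A)\times\Piv(i,B)\bigr)\,dt
+\frac14\sum_{i=1}^n\int_{-1}^1\pi_i^t\,dt .
\]
At $t=0$, the first integrand equals $\Inf_i(A)\Inf_i(B)$, and we must show
that it does not decay too fast. Keller, Mossel and Sen \cite{KMS} control such
quantities with Borell's reverse hypercontractivity \cite{Borell}. We prove
instead that, for two probability densities $f,g$ and $|t|\leq1/4$,
\[
\log\int f(x)g(y)\,d\nu_t\,\geq\,
t\sum_{j=1}^n\E[fr_j]\,\E[gr_j]-4t^2(\Ent f+\Ent g),
\]
where $\Ent f=\E[f\log f]$. The linear term is exact, which is why the
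constants come out sharp. The proof couples $f\mu_p$ and $g\mu_p$ one
coordinate at a time, in the manner of Marton \cite{Marton}, and it works
uniformly in $p$. Related gains appear in Gaussian space in \cite{Eldan} and,
for even functions, in \cite{NT}.

Applied to the pivotal events themselves, this estimate costs an entropy
$\log(1/\Inf_i(A))$, which is too much for a bound of Talagrand's type. We
therefore apply a small noise first. Parseval's identity and Jensen's
inequality then bound the average entropy by $L_J(A|B)$, up to a term of lower
order. This step is adapted from Eldan's proof of his level inequality
\cite{Eldan}. We treat the two events separately, and we let the noise tend to
zero as the entropy grows.

For theorem~\ref{thm:sdp}, we give each coordinate its own correlation. The
probability of $A\boxtimes B$ becomes a monotone multi-affine function on
$[-1,1]^n$. Its oscillation is the second term of the gap, and its gradient on
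the diagonal is $-\pi^t/4$. Bessel's inequality in the correlation variables
bounds the gradient by the oscillation.

\section{Exact interpolation identities}
\label{sec:identities}

For $\mathbf t\in[-\tau,1]^n$, let
$\nu_{\mathbf t}=\gamma_{t_1}\otimes\cdots\otimes\gamma_{t_n}$ and
\[
S(\mathbf t)=\nu_{\mathbf t}(A\times B),\qquad
\Psi(\mathbf t)=\nu_{\mathbf t}(A\boxtimes B).
\]
A scalar argument $t$ stands for $(t,\ldots,t)$. For $p=1/2$, the next lemma is
in \cite{RT}. The underlying identities between sections are also those of
\cite{Tesio}.

\begin{lemma}
\label{lem:derivative}
The functions $S$ and $\Psi$ are affine in each variable, and
\[
\partial_iS(\mathbf t)=pq\,\nu_{\mathbf t}\bigl(\Piv(i,A)\times\Piv(i,B)\bigr),
\qquad
\partial_i\Psi(\mathbf t)=-pq\,\nu_{\mathbf t}(i\text{ is a symmetric disjoint pivot}).
\]
\end{lemma}

\begin{proof}
For a function $F$ on $\Omega\times\Omega$, let
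$F_{\varepsilon\eta}(x,y)=F(x(i\leftarrow\varepsilon),y(i\leftarrow\eta))$.
By \eqref{eq:gamma}, the integral $\int F\,d\nu_{\mathbf t}$ is affine in $t_i$,
with slope
\[
pq\int(F_{11}-F_{10}-F_{01}+F_{00})\,d\nu_{\mathbf t}.
\]
For $F=\1_{A\times B}$, the integrand is the indicator of
$\Piv(i,A)\times\Piv(i,B)$.

Now take $F=\1_{A\boxtimes B}$. A witness for an increasing event is still a
witness after its closed coordinates are deleted, so $F$ is increasing. At most
one of two disjoint witnesses contains $i$, so $F_{11}=\max(F_{10},F_{01})$.
The integrand is therefore $F_{00}-\min(F_{10},F_{01})$. It equals $-1$ when
$i$ is a symmetric disjoint pivot, and $0$ otherwise.
\end{proof}

\noindent
We define
\begin{equation}
\label{eq:Gamma}
G_i(s)=\nu_{\tau s}\bigl(\Piv(i,A)\times\Piv(i,B)\bigr),\qquad
\Gamma_\pm=m^2\sum_{i=1}^n\int_0^1G_i(\pm s)\,ds,
\end{equation}
and $\Theta=\Psi(-\tau)-\Psi(1)$.

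\begin{proposition}
\label{prop:decomposition}
We have
\[
\BK(A,B)\geq D(A,B)\geq\Gamma_-,\qquad
\BK(A,B)\geq\Gamma_-+\Theta,\qquad
\FKG(A,B)\geq\Gamma_+ .
\]
\end{proposition}

\begin{proof}
By lemma~\ref{lem:derivative}, $S$ is non-decreasing and $\Psi$ is
non-increasing in each variable. Since $pq\tau=m^2$, the same lemma gives
$\Gamma_-=S(0)-S(-\tau)$ and $\Gamma_+=S(\tau)-S(0)$. Moreover
\[
\BK(A,B)=S(0)-\Psi(1),\qquad D(A,B)=S(0)-\Psi(0),\qquad \FKG(A,B)=S(1)-S(0).
\]
The claims follow from $\Psi(1)\leq\Psi(0)\leq\Psi(-\tau)\leq S(-\tau)$ and
$S(\tau)\leq S(1)$.
\end{proof}

\noindent
For $p=1/2$, the bound $D(A,B)\geq\Gamma_-$ is the increasing case of the dual
Reimer inequality of Kahn, Saks and Smyth \cite{KSS}, as noted in \cite{RT}.

\section{Analytic estimates}
\label{sec:estimates}

We write $\E$ for the expectation under $\mu_p$. A density is a function
$f\geq0$ on $\Omega$ with $\E f=1$, and its entropy is $\Ent f=\E[f\log f]$.
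The products $r_I=\prod_{j\in I}r_j$ form an orthonormal basis of $L^2(\mu_p)$,
and we set $\widehat f(I)=\E[fr_I]$. By \eqref{eq:gamma}, the measure $\nu_t$
has density $\prod_j(1+t\,r_j(x)r_j(y))$ with respect to $\mu_p\otimes\mu_p$.
Hence
\begin{equation}
\label{eq:bracket}
\langle f,g\rangle_t\coloneqq\int f(x)g(y)\,d\nu_t
=\sum_{I}t^{|I|}\widehat f(I)\widehat g(I).
\end{equation}
For $a\in[0,1]$, let
\[
K(a)=a\log\frac ap+(1-a)\log\frac{1-a}{q}.
\]
The following elementary facts are proved in the appendix. The first one goes
back to Hoeffding \cite{Hoeffding}.

\begin{lemma}
\label{lem:elementary}
\begin{enumerate}
\item[(i)] For all $a\in[0,1]$, we have $K(a)\geq\kappa\,(a-p)^2/(1-m)^2$.
\item[(ii)] We have $\kappa\geq\frac12$ and
$\frac12\log(1/m)\leq\kappa\leq\log(1/m)$.
\item[(iii)] The function $\ell$ is increasing and concave, and
$\ell(x)\leq16\kappa+2x$.
\item[(iv)] For every $x\geq0$, there is $\theta\in\,]0,1[$ such that
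$8\kappa+x+\log\frac1{1-\theta^2}\leq\theta^2\ell(x)$.
\end{enumerate}
\end{lemma}

\subsection{A reverse estimate with an exact linear term}

For two densities $f$ and $g$, let
\[
z(f,g)=\tau\sum_{j=1}^n\E[fr_j]\,\E[gr_j].
\]

\begin{proposition}
\label{prop:reverse}
Let $f,g$ be densities. Then $|z(f,g)|\leq\kappa^{-1}\sqrt{\Ent f\,\Ent g}$
and, for $|s|\leq1/4$,
\[
\langle f,g\rangle_{\tau s}\,\geq\,
\exp\Bigl(s\,z(f,g)-\frac{2s^2}{\kappa}(\Ent f+\Ent g)\Bigr).
\]
\end{proposition}

\begin{proof}
By continuity, we may assume that $f,g>0$ and $|s|<1/4$. Put
\[
\xi_j(x)=\sqrt\tau\,r_j(x)=\frac{x_j-p}{1-m}\in[-1,1].
\]
Let $P=f\mu_p$ and $Q=g\mu_p$. Denote by $P_j(\cdot\,|\,x_{<j})$ the law of
$x_j$ given the previous coordinates under $P$, and by $u_j(x)$ and
$\sigma_j(x)^2$ the mean and the variance of $\xi_j$ under this law. They
depend only on $x_{<j}$, and $|u_j|\leq1$, $\sigma_j^2\leq1$. Define $Q_j$,
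$v_j(y)$ and $\tilde\sigma_j(y)^2$ in the same way from $Q$. The chain rule for
the entropy and lemma~\ref{lem:elementary}(i) give
\begin{equation}
\label{eq:chain}
\Ent f=\sum_j\E_P\bigl[K\bigl(P_j(1\,|\,x_{<j})\bigr)\bigr]
\geq\kappa\sum_j\E_P[u_j^2],
\qquad
\Ent g\geq\kappa\sum_j\E_Q[v_j^2].
\end{equation}
Since $z(f,g)=\sum_j\E_P[u_j]\,\E_Q[v_j]$, the first claim follows from the
Cauchy--Schwarz inequality.

\medskip\noindent\emph{The coupling.}
Set
\[
M_j=1+s\,\xi_j(x)\xi_j(y),\qquad
N_j=1+s\bigl(\xi_j(x)-u_j(x)\bigr)\bigl(\xi_j(y)-v_j(y)\bigr).
\]
We have $M_j\geq3/4$ and $N_j>0$. For fixed $(x_{<j},y_{<j})$, the function
\begin{equation}
\label{eq:kernel}
(x_j,y_j)\longmapsto P_j(x_j\,|\,x_{<j})\,Q_j(y_j\,|\,y_{<j})\,N_j
\end{equation}
is a probability on $\{0,1\}^2$ with marginals $P_j$ and $Q_j$. Hence
$\lambda(x,y)=P(x)Q(y)\prod_jN_j$ is a probability on $\Omega\times\Omega$,
with transition probabilities \eqref{eq:kernel} and with marginals $P$ and $Q$.
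Let $\mathcal F_j$ be the $\sigma$-field generated by the first $j$ coordinates
of $x$ and $y$.

We claim that, for all functions $U(x)$ and $W(y)$,
\begin{equation}
\label{eq:maxcor}
|\Cov_\lambda(U,W)|\,\leq\,\frac{|s|}2\bigl(\Var_PU+\Var_QW\bigr).
\end{equation}
Indeed, the martingale decompositions under $P$ and under $Q$ have the form
\[
U-\E_PU=\sum_j\alpha_j(x_{<j})\bigl(\xi_j(x)-u_j\bigr),\qquad
W-\E_QW=\sum_j\beta_j(y_{<j})\bigl(\xi_j(y)-v_j\bigr).
\]
Under $\lambda$ and given $\mathcal F_{j-1}$, the variables $\xi_j(x)-u_j$ and
$\xi_j(y)-v_j$ are centered, and their product has mean
$s\sigma_j^2\tilde\sigma_j^2$. Therefore
\[
|\Cov_\lambda(U,W)|
=\Bigl|s\sum_j\E_\lambda[\alpha_j\beta_j\sigma_j^2\tilde\sigma_j^2]\Bigr|
\leq\frac{|s|}2\sum_j\E_\lambda[\alpha_j^2\sigma_j^2+\beta_j^2\tilde\sigma_j^2],
\]
which is \eqref{eq:maxcor}.

\medskip\noindent\emph{The cost of the coupling.}
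By Jensen's inequality,
\begin{equation}
\label{eq:jensen}
\log\langle f,g\rangle_{\tau s}
=\log\E_\lambda\Bigl[\prod_j\frac{M_j}{N_j}\Bigr]
\geq-\sum_j\E_\lambda\Bigl[\log\frac{N_j}{M_j}\Bigr].
\end{equation}
Fix $j$ and $(x_{<j},y_{<j})$, and let $\E'$ be the expectation under
$P_j\otimes Q_j$. We have
\[
N_j-M_j=-s\bigl[u_j\,\xi_j(y)+v_j\,(\xi_j(x)-u_j)\bigr].
\]
The two terms in the bracket are orthogonal under $\E'$. Thus
$\E'[N_j-M_j]=-su_jv_j$ and $\E'[(N_j-M_j)^2]\leq s^2(u_j^2+v_j^2)$. Using
$\log a\leq a-1$, we get
\[
\begin{aligned}
\E_\lambda\Bigl[\log\frac{N_j}{M_j}\Bigm|\mathcal F_{j-1}\Bigr]
&\leq\E'\Bigl[\frac{N_j(N_j-M_j)}{M_j}\Bigr]
=\E'[N_j-M_j]+\E'\Bigl[\frac{(N_j-M_j)^2}{M_j}\Bigr]\\
&\leq-su_jv_j+\frac43s^2(u_j^2+v_j^2).
\end{aligned}
\]
Next, \eqref{eq:maxcor} with $U=u_j$ and $W=v_j$ gives
\[
s\,\E_\lambda[u_jv_j]\geq s\,\E_P[u_j]\,\E_Q[v_j]
-\frac{s^2}2\bigl(\E_P[u_j^2]+\E_Q[v_j^2]\bigr).
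\]
Inserting the last two estimates in \eqref{eq:jensen}, we obtain
\[
\log\langle f,g\rangle_{\tau s}\geq
s\,z(f,g)-\frac{11}6s^2\sum_j\bigl(\E_P[u_j^2]+\E_Q[v_j^2]\bigr),
\]
and we conclude with \eqref{eq:chain}.
\end{proof}

\begin{corollary}
\label{cor:integrated}
For all densities $f,g$ and either choice of the sign,
\[
\int_0^1\langle f,g\rangle_{\pm\tau s}\,ds\,\geq\,
\frac{\kappa}{\sqrt{(8\kappa+\Ent f)(8\kappa+\Ent g)}}.
\]
\end{corollary}

\begin{proof}
Let $h=\kappa^{-1}\Ent f$ and $h'=\kappa^{-1}\Ent g$. On $[0,1/4]$, the
integrand is at least $e^{-\psi(s)}$, where $\psi(s)=s\sqrt{hh'}+2s^2(h+h')$.
For $u>0$, put
\[
s_u=\frac{u}{\sqrt{(h+4u)(h'+4u)}}\leq\frac14,\qquad
a=\frac h{h+4u},\qquad a'=\frac{h'}{h'+4u}.
\]
Since $(1-a)(1-a')\geq0$, we have
\[
\frac{\psi(s_u)}u=\sqrt{aa'}+\frac{a(1-a')+a'(1-a)}2
\leq\frac{1+aa'}2+\frac{1-aa'}2=1 .
\]
The integrand is therefore at least $e^{-u}$ on $[0,s_u]$. By the layer-cake
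formula, the integral is at least
\[
\int_0^\infty s_u\,e^{-u}\,du
=\int_0^\infty\frac{ue^{-u}\,du}{\sqrt{(h+4u)(h'+4u)}}
\geq\frac1{\sqrt{(h+8)(h'+8)}}.
\]
The last step is Jensen's inequality: the probability measure $ue^{-u}du$ has
mean $2$, and the function $u\mapsto((h+4u)(h'+4u))^{-1/2}$ is log-convex,
hence convex.
\end{proof}

\subsection{The entropy of the smoothed pivotal events}

For $0<\theta<1$, let $T_\theta$ be the noise operator which keeps each
coordinate with probability $\theta$ and resamples it otherwise. It maps
densities to densities, and $T_\theta r_I=\theta^{|I|}r_I$. When
$\Inf_i(A)>0$, we consider the density
\[
f_{i,\theta}^A=\frac{T_\theta\1_{\Piv(i,A)}}{\Inf_i(A)}.
\]
From now on, sums weighted by $w_i$ run over the $i\in J$ with $w_i>0$.

\begin{lemma}
\label{lem:entropy}
If $\I_J>0$, then
\[
\sum_iw_i\Ent f_{i,\theta}^A\,\leq\,L_J(A|B)+\log\frac1{1-\theta^2}.
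\]
\end{lemma}

\begin{proof}
As $A$ is increasing,
\[
\1_{\Piv(i,A)}(x)=\1_A(x(i\leftarrow1))-\1_A(x(i\leftarrow0))
=\frac1{\sqrt{pq}}\sum_{I\ni i}\widehat{\1_A}(I)\,r_{I\setminus\{i\}}(x).
\]
Let $e_i=pq\,\E[(T_\theta\1_{\Piv(i,A)})^2]/V(A)$. Since
$k\theta^{2(k-1)}\leq1+\theta^2+\cdots+\theta^{2(k-1)}$, Parseval's identity
gives
\[
\sum_{i=1}^ne_i=\frac1{V(A)}\sum_{I\neq\varnothing}
|I|\,\theta^{2(|I|-1)}\,\widehat{\1_A}(I)^2\leq\frac1{1-\theta^2}.
\]
Every density satisfies $\Ent f\leq\log\E[f^2]$, by Jensen's inequality under
$f\mu_p$. Hence
\[
\sum_iw_i\Ent f_{i,\theta}^A
\leq\sum_iw_i\log\frac{e_iV(A)}{pq\Inf_i(A)^2}
=L_J(A|B)+\sum_iw_i\log\frac{e_i}{w_i}.
\]
By concavity, the last sum is at most $\log\sum_ie_i$.
\end{proof}

\section{Proof of the main results}
\label{sec:proofs}

\subsection{The influence lower bounds}

By proposition~\ref{prop:decomposition}, it suffices to bound $\Gamma_-$ and
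$\Gamma_+$ from below, and by \eqref{eq:Gamma} we can work block by block. Fix
a block $J$ with $\I_J>0$. Given $\theta,\theta'\in\,]0,1[$ and $i\in J$ with
$w_i>0$, write $f_i=f_{i,\theta}^A$ and $g_i=f_{i,\theta'}^B$. Formula
\eqref{eq:bracket} shows that
\begin{equation}
\label{eq:rescale}
G_i(\theta\theta's)=\I_J\,w_i\,\langle f_i,g_i\rangle_{\tau s},
\qquad |s|\leq1 .
\end{equation}

\begin{proof}[Proof of theorem~\ref{thm:influence}]
Choose $\theta$ and $\theta'$ by applying lemma~\ref{lem:elementary}(iv) to
$x=L_J(A|B)$ and to $x=L_J(B|A)$. Lemma~\ref{lem:entropy} then gives
\begin{equation}
\label{eq:averages}
\sum_iw_i(8\kappa+\Ent f_i)\leq\theta^2\ell\bigl(L_J(A|B)\bigr),\qquad
\sum_iw_i(8\kappa+\Ent g_i)\leq\theta'^2\ell\bigl(L_J(B|A)\bigr).
\end{equation}
Since $G_i\geq0$, we may restrict the integration to $[0,\theta\theta']$. By
\eqref{eq:rescale} and corollary~\ref{cor:integrated},
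\[
\sum_{i\in J}\int_0^1G_i(\pm s)\,ds
\geq\theta\theta'\,\I_J\sum_iw_i\int_0^1\langle f_i,g_i\rangle_{\pm\tau s}\,ds
\geq\sum_i\frac{\kappa\,\theta\theta'\,\I_J\,w_i}
{\sqrt{(8\kappa+\Ent f_i)(8\kappa+\Ent g_i)}}.
\]
The function $(a,b)\mapsto(ab)^{-1/2}$ is convex on $]0,\infty[^2$ and
decreasing in each variable. Jensen's inequality and \eqref{eq:averages} yield
\[
\sum_{i\in J}\int_0^1G_i(\pm s)\,ds
\geq\frac{\kappa\,\I_J}{\sqrt{\ell\bigl(L_J(A|B)\bigr)\,\ell\bigl(L_J(B|A)\bigr)}}.
\]
We multiply by $m^2$ and sum over the blocks.
\end{proof}

\begin{proof}[Proof of corollary~\ref{cor:sharp}]
By the arithmetic-geometric mean inequality, the concavity of $\ell$ and
\eqref{eq:mean}, we have $\sqrt{\ell(L(A|B))\,\ell(L(B|A))}\leq\ell(L)$. This
gives the first inequality in \eqref{eq:sharp}, and the same bound for $\FKG$,
whence \eqref{eq:talagrand}. The second inequality follows from
lemma~\ref{lem:elementary}(ii) and (iii). Since $\ell(L)\sim L$, the limit in
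\eqref{eq:limit} is at least $\kappa m^2$, for every $p$. The matching upper
bounds are given by the first two examples of section~\ref{sec:examples}.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:second}]
This time we take $\theta=\theta'=1/\sqrt2$. The definition of $Z_J$,
lemma~\ref{lem:entropy} and \eqref{eq:mean} give
\[
\sum_iw_i\,z(f_i,g_i)=\frac{Z_J}2,\qquad
\sum_iw_i(\Ent f_i+\Ent g_i)\leq2L_J+2\log2\leq2(1+L_J).
\]
Let $|s|\leq1/8$. By \eqref{eq:rescale}, proposition~\ref{prop:reverse} and the
convexity of the exponential,
\[
\sum_{i\in J}G_i(s)=\I_J\sum_iw_i\langle f_i,g_i\rangle_{2\tau s}
\geq\I_J\exp\Bigl(sZ_J-\frac{16}\kappa(1+L_J)s^2\Bigr).
\]
We integrate over $[-1/8,0]$ for $\Gamma_-$ and over $[0,1/8]$ for $\Gamma_+$,
multiply by $m^2$, and sum over the blocks.
\end{proof}

\subsection{The symmetric disjoint pivot lower bound}
\label{sec:sdp}

\begin{proof}[Proof of theorem~\ref{thm:sdp}]
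We have just proved that $R\leq\Gamma_-$. Let $v=(1-t)(t+\tau)$. By
proposition~\ref{prop:decomposition}, it remains to show that
$\Theta\geq2pq\sqrt v\,\|\pi^t\|_2$. As $\Theta\geq0$, we may assume that $v>0$.

Let $Y_1,\ldots,Y_n$ be independent variables with values in $\{-\tau,1\}$ and
mean $t$. Their variance is $v$. Since $\Psi$ is monotone, the variable
$\Psi(Y)$ takes its values in the interval $[\Psi(1),\Psi(-\tau)]$, so that
$\Var\Psi(Y)\leq\Theta^2/4$. Since $\Psi$ is affine in each variable, the
conditional mean of $\Psi(Y)$ given $Y_i$ is
$\Psi(t)+(Y_i-t)\,\partial_i\Psi(t)$. By lemma~\ref{lem:derivative},
\[
\Cov\Bigl(\Psi(Y),\frac{Y_i-t}{\sqrt v}\Bigr)=-pq\sqrt v\,\pi_i^t .
\]
The variables $(Y_i-t)/\sqrt v$ are centered and orthonormal. Bessel's
inequality gives $(pq)^2v\,\|\pi^t\|_2^2\leq\Theta^2/4$, as required.
\end{proof}

\noindent
Let us check that \eqref{eq:tesio2} follows. We have $\Lambda\geq\log6$,
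because $pq\|\rho\|_2\leq\sqrt{\mu_p(A)\mu_p(B)}$ by \cite[corollary~3.4]{Tesio}.
If $\|\pi^0\|_2\geq\|\rho\|_2/2$, then theorem~\ref{thm:sdp} gives
$\BK\geq m^2\|\rho\|_2$, which is stronger. Otherwise, the vector
$d_i=\Inf_i(A)\Inf_i(B)$ satisfies $\I\geq\|d\|_2\geq\|\rho\|_2/2$, so that
$1+L\leq\Lambda$. A pair $(x,y)$ in which $i$ is open and pivotal on both sides
lies in $(A\times B)\setminus(A\boxtimes B)$, hence $m^2d_i\leq p^2d_i\leq\BK$.
Moreover $m^2\I\leq16(1+L)\BK$ by \eqref{eq:sharp}. Therefore
\[
m^4\|\rho\|_2^2\leq4m^4\,\I\,\max_id_i\leq64\,\Lambda\,\BK^2,
\]
which is \eqref{eq:tesio2} with $8$ in place of $12$.

\section{Examples and sharpness}
\label{sec:examples}

As in \cite{Talagrand,Tesio}, the examples are built from the thresholds
\[
H_{n,k}=\{x\in\{0,1\}^n:x_1+\cdots+x_n\geq k\}.
\]
When $2k>n$, the event $H_{n,k}\circ H_{n,k}$ is empty, and the gap is
$\mu_p(H_{n,k})^2$. We write $f\asymp g$ when $f/g$ stays between two positive
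constants, and we put in subscript the parameters on which they may depend.

\paragraph{The AND threshold.}
Let $p\leq1/2$ and $A=B=H_{n,n}$. Then $\BK=p^{2n}$ and $\I=np^{2n-2}$. Since
$1-p^n\leq nq$,
\[
L=(n-1)\log\frac1p+\log\frac{1-p^n}{nq}\leq(n-1)\log\frac1p,
\qquad
\BK=\frac{p^2\I}{n}\leq\frac{p^2\,\I}{1+L/\log(1/p)}.
\]
Thus the last expression in \eqref{eq:sharp} is attained up to a factor $16$,
for all $n$ and all $p\leq1/2$.

\paragraph{Thresholds in the large deviation regime.}
Fix $\beta$ with $\max(p,1/2)<\beta<1$. Let $k=\lceil\beta n\rceil$,
$A=B=H_{n,k}$ and $a=\mu_p(A)$, and let $n\to\infty$. Write
$b_j=\binom njp^jq^{n-j}$. The ratio $b_{j+1}/b_j$ decreases with $j$. For
fixed $j-k$, it tends to $\eta=(1-\beta)p/(\beta q)<1$. Hence
$a\sim b_k/(1-\eta)$ by dominated convergence, and
\[
\Inf_i(A)=\frac{k}{np}\,b_k\sim\frac{\beta-p}{pq}\,a,
\qquad
\I\sim n\,\frac{(\beta-p)^2}{p^2q^2}\,a^2 .
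\]
Stirling's formula gives $L\sim\log(1/a)\sim nK(\beta)$. As $\BK=a^2$, we
obtain
\begin{equation}
\label{eq:ratio}
\frac{\BK\,L}{\I}\longrightarrow\frac{p^2q^2K(\beta)}{(\beta-p)^2}.
\end{equation}
For $p<1/2$ we take $\beta=q$. Then $K(\beta)=(q-p)\log(q/p)$ and the limit is
$\kappa p^2$. For $p\geq1/2$ we let $\beta$ decrease to $p$, and the limit
tends to $pq/2$, which is $1/8$ when $p=1/2$. This completes the proof of
corollary~\ref{cor:sharp}, and of the upper bound stated after it.

\paragraph{The constant in Talagrand's inequality.}
Let $p=1/2$, and let $H$ be the threshold of the previous example, with
probability $a$. We combine it with the example of tribes and dual tribes, due
to Keller (see \cite{KKM}). Let $A$ be the union of $N=\lfloor1/a\rfloor$
copies of $H$ on disjoint sets of coordinates, and let $B=A^*$. A configuration
and its flip cannot both lie in $H$, so
\[
\FKG(A,B)=\mu_p(A^c)\mu_p(B)-\mu_p(A^c\cap B)
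=(1-a)^{2N}-(1-2a)^N\leq Na^2(1-a)^{2N-2}.
\]
On the other hand, $\I=N(1-a)^{2N-2}\sum_i\Inf_i(H)^2\asymp_\beta na$. Hence
$\I\to0$ and $\log(1/\I)\sim\log(1/a)$. By \eqref{eq:ratio},
\[
\limsup_{n\to\infty}\frac{\FKG(A,B)\log(1/\I)}{\I}
\leq\frac{K(\beta)}{16(\beta-1/2)^2}.
\]
The right-hand side tends to $1/8$ as $\beta$ decreases to $1/2$, so the
constant in \eqref{eq:talagrand} is optimal.

\paragraph{Events of different sizes.}
Let $p=1/2$ and $A=H_{n,k}$ with $k=\lceil(n+b\sqrt n)/2\rceil$, where $b\geq1$
and $n$ is large enough in terms of $b$. Then
$\mu_p(A)\asymp e^{-b^2/2}/b$ and $\Inf_i(A)\asymp b\,\mu_p(A)/\sqrt n$. Let $B$
be any increasing event whose total influence $\Sigma=\sum_i\Inf_i(B)$ is at
least $\delta\sqrt n$. Bessel's inequality gives $\Sigma^2\leq4nV(B)\leq n$, so
$\I\asymp_\delta b\,\mu_p(A)$. Since $w_i=\Inf_i(B)/\Sigma$,
\[
L(B|A)=\sum_iw_i\log\frac{4V(B)}{w_i\Sigma^2}\leq\log\frac n{\Sigma^2}
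\leq2\log\frac1\delta,
\qquad
L(A|B)\leq2L\leq C_\delta\,b^2 .
\]
Theorem~\ref{thm:influence} gives $\BK\geq c_\delta\,\mu_p(A)$. This is the
correct order, as $\BK\leq\mu_p(A)$. The bound \eqref{eq:tesio1} is only of
order $\mu_p(A)/b$, and the right-hand side of \eqref{eq:kms} tends to $0$ as
$n\to\infty$.

\paragraph{A threshold and its dual.}
Let $p=1/2$, $A=H_{n,\lceil\beta n\rceil}$ with $1/2<\beta<1$, and $B=A^*$. For
$j\neq i$, the conditional mean of $r_j$ tends to $2\beta-1$ on $\Piv(i,A)$ and
to $1-2\beta$ on $\Piv(i,B)$. Thus $Z\sim-(2\beta-1)^2n$, while
$L\sim nK(\beta)$. Integrating over a small fixed interval in
theorem~\ref{thm:second}, we get $\BK\geq e^{cn}\I$ for some $c=c(\beta)>0$ and
all large $n$. The bounds of \cite{Talagrand,KMS,KKM,Eldan} quoted above, like
\eqref{eq:tesio1}, never exceed a constant multiple of $\I$.

\paragraph{The OR threshold.}
For $A=B=H_{n,k}$, let $X$ and $Y$ be the sets of the open coordinates of $x$
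and $y$ other than $i$. A pair lies in $A\boxtimes B$ when both supports have
size at least $k$ and their union has size at least $2k$. As observed in
\cite{Tesio}, it follows that $i$ is a symmetric disjoint pivot if and only if
\begin{equation}
\label{eq:sdp-threshold}
|X|\geq k,\qquad|Y|\geq k,\qquad|X\cup Y|=2k-1 .
\end{equation}
Take $k=1$ and any $p$. Then $\pi_i^t=(n-1)\gamma_t(1,1)\gamma_t(0,0)^{n-2}$.
For $t=1-1/n$ we have $\gamma_t(0,0)=q(1-p/n)$, so that
$\pi_i^t\asymp_pnq^n$ and
\[
2pq\sqrt{(1-t)(t+\tau)}\,\|\pi^t\|_2\asymp_pnq^n .
\]
This is the order of the gap $\BK=npq^{n-1}-q^n+q^{2n}$. The bounds
\eqref{eq:tesio1} and \eqref{eq:tesio2} are at most $D(A,B)=np^2q^{2n-2}$.

\paragraph{The global obstruction.}
Let $p=1/2$ and $A=B=H_{n,k}$ with $k=\lfloor\alpha n\rfloor$. For
$3/8<\alpha<1/2$, it is shown in \cite{Tesio} that the gap tends to $1$, while
\eqref{eq:tesio1} and \eqref{eq:tesio2} are exponentially small. Let us take
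any $\alpha$ in $]1/4,1/2[$ and choose $t=3-8\alpha\in\,]-1,1[$. Under $\nu_t$,
the variable $|X\cup Y|$ is binomial with parameters $n-1$ and $2\alpha$, and
$2k-1$ is at bounded distance from its mean. The first two conditions in
\eqref{eq:sdp-threshold} fail with exponentially small probability. Hence
$\pi_i^t\asymp_\alpha n^{-1/2}$ for large $n$, and
\[
2pq\sqrt{(1-t)(t+\tau)}\,\|\pi^t\|_2\asymp_\alpha1 .
\]
Theorem~\ref{thm:sdp} therefore gives the correct order. This example also
shows that the $\ell^2$-norm in that theorem cannot be replaced by an
$\ell^r$-norm with $r<2$.

\appendix
\section{Appendix: Proof of the elementary lemma}

\begin{proof}[Proof of lemma~\ref{lem:elementary}]
(i) By symmetry and continuity, we may assume that $p<1/2$. Then
$\kappa/(1-m)^2$ equals $k=\log(q/p)/(q-p)$. Let $\phi(a)=K(a)-k(a-p)^2$. We
have
\[
\phi(1-a)-\phi(a)=(1-2a)\bigl(\log(q/p)-k(q-p)\bigr)=0,
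\]
so it suffices to consider $a\leq1/2$, and $\phi'(1/2)=0$. Moreover
$\phi(p)=\phi'(p)=0$. The function $\phi''(a)=1/(a(1-a))-2k$ decreases on
$]0,1/2]$, so $\phi'$ is concave there. It follows that $\phi'\leq0$ on $]0,p]$
and $\phi'\geq0$ on $[p,1/2]$. Hence $\phi\geq0$.

(ii) The upper bound is (i) at $a=1$ if $p\leq1/2$, and at $a=0$ otherwise. For
the lower bounds, let $y=\log(1/\tau)$. Then
$\kappa=(y+y\coth y)/2\geq(y+1)/2$, while $\log(1/m)=\log(1+e^y)\leq y+1$.

(iii) Monotonicity and concavity are clear. Let $X=x+8\kappa$, so that
$\ell(x)=X+2+\log(1+X)$. By (ii) we have $X\geq4$, and therefore
$2+\log(1+X)\leq X$.

(iv) With the same $X$, take $\theta^2=X/(1+X)$. Then
\[
\frac1{\theta^2}\Bigl(X+\log\frac1{1-\theta^2}\Bigr)
=X+1+\log(1+X)+\frac{\log(1+X)}X\leq\ell(x).\qedhere
\]
\end{proof}

\end{document}
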